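\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\llbracket}{\mathopen{[\![}}
\newcommand{\rrbracket}{\mathclose{]\!]}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks[1]

\title{Sharp Dependence on the Multiplicity in the $C^{1,\alpha}$ Regularity of $Q$-Valued Maps with Small Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Luchese proved that a $Q$-valued $W^{2,2}$ map from $B_1\subset\R^n$ to $\R^k$ with $|\Delta u|\le\delta_*|D^2u|$ is $C^{1,\alpha}$, with constants $\delta_*(n,k,Q)$ and $\alpha(n,k,Q)$ obtained by compactness. We determine their optimal order in $Q$. There is $c=c(n)>0$ such that every $Q$-valued $W^{2,2-c/Q}$ map with $|\Delta u|\le cQ^{-1/2}|D^2u|$ belongs locally to $C^{1,c/Q}\cap W^{2,2+c/Q}$, with a H\"older estimate whose constant is of order $Q^{1/2}$. An inhomogeneous term in $L^p$, $p>n$, is allowed. For $n\ge3$, examples show that each of these powers of $Q$ is optimal.

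The main step is an inequality of isoperimetric type for the Hessian energy, whose constant does not depend on $Q$.

For $n=3$ and sufficiently small Laplacian we reach every exponent below $\sqrt{1+2/Q}-1$, so that the optimal exponent lies between $1/(Q+\frac12)$ and $1/Q$. The results apply to stationary graphs of small slope and to the sheeting of stable minimal immersions.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirichlet-minimizing $Q$-valued maps are H\"older continuous, by the theory of Almgren \cite{Alm00} and De Lellis and Spadaro \cite{DLS11}. Lee \cite{Lee26} has recently extended this to Dirichlet-stationary maps in dimensions $n\ge3$. For minimizers in the plane the optimal exponent is $1/Q$. In higher dimensions the dependence of the exponent on $Q$ is poorly understood.

The same question arises for first derivatives. Luchese \cite[Theorem~3]{Luc26b} proved that a map $u\in W^{2,2}(B_1^n,\A_Q(\R^k))$ with $|\Delta u|\le\delta_*|D^2u|$ is locally $C^{1,\alpha}$ and satisfies $[Du]_{C^{0,\alpha}(B_{1/2})}\le C\|D^2u\|_{L^2(B_1)}$. His constants $\delta_*$, $\alpha$ and $C$ depend on $n,k,Q$ through a compactness argument, as does the earlier homogeneity gap of \cite{Luc26a}. Independently, Stanbury \cite{Sta26} showed that the differential of a $Q$-valued $C^1$ harmonic function is Dirichlet-minimizing. He deduced $C^{1,\alpha}$ regularity with $\alpha=\alpha(n,Q)$, including the optimal values $\alpha(2,Q)=1/Q$ and $\alpha(n,2)=1/2$; the latter goes back to Simon and Wickramasekera \cite{SW16}. For $n\ge3$ and $Q\ge3$ he records the optimal exponent as open \cite[Remark~1.5(d)]{Sta26}. We know of no earlier lower bound in that range which is polynomial in $1/Q$, even when $\Delta u=0$.

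Here we find the optimal order in $Q$ of all three constants in Luchese's theorem, and we weaken its hypotheses. Theorem~\ref{thm:main} provides $c_0>0$ and $C<\infty$, depending only on $n$, such that the conditions
\[
u\in W^{2,2-c_0/Q}\bigl(B_1^n,\A_Q(\R^k)\bigr),
\qquad
|\Delta u|\le\frac{c_0}{\sqrt Q}\,|D^2u|\quad\text{a.e.}
\]
imply $u\in W^{2,2+c_0/Q}_{\loc}\cap C^{1,c_0/Q}_{\loc}$, with
\[
[Du]_{C^{0,c_0/Q}(B_{1/2})}\le C\sqrt Q\,\|D^2u\|_{L^2(B_{3/4})}.
\]
A term $f\in L^p$, $p>n$, may be added to the bound on $|\Delta u|$.

The maps $\re z^{1\pm1/Q}$ show that the three exponents and the factor $\sqrt Q$ have the right order. The threshold needs a different example. For every $n\ge3$ and every $Q$, Theorem~\ref{thm:example} gives a scalar Lipschitz $W^{2,2}$ map with $|\Delta u|\le CQ^{-1/2}|D^2u|$ whose differential is discontinuous.

In dimension three we also determine the leading coefficient of the exponent. By Theorem~\ref{thm:three}, every exponent below
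\[
\sqrt{1+\frac2Q}-1>\frac1{Q+\frac12}
\]
is attained when the Laplacian is small enough, while no exponent above $1/Q$ is possible. We do not decide whether the optimal exponent is exactly $1/Q$ for $n,Q\ge3$, and we do not optimize the dependence on $n$.

Three ingredients of the main proof come from earlier work. The variation identities for $Du$, and the idea of testing them with vector fields on the target, are due to Luchese \cite{Luc26a,Luc26b}. The classical fact that $|D^2u|^2-|\Delta u|^2$ is a sum of Jacobians plays a central role; a null Lagrangian is also the basis of Stanbury's argument. Finally, we project a stress onto planes and estimate it by optimal transport. This follows ideas of Serre \cite{Ser18}, and of De Philippis and Pigati \cite{DPP26} and Firester and Tsiamis \cite{FT26} on anisotropic Michael--Simon inequalities, which in turn build on work of Almgren.

The new point is how these are combined. The fibres of a pair $(D_iu,D_ju)$ are integral cycles, and cycles of small mass contribute little to the Jacobian. Most of the Jacobian is therefore carried by a planar set whose area is bounded by the energy. Testing with a monotone field adapted to this set gives Lemma~\ref{lem:iso}, in which $Q$ does not appear. The multiplicity then enters the energy decay through a single use of the Cauchy--Schwarz inequality.

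The change of Sobolev exponent uses Lipschitz truncation in the manner of Lewis \cite{Lew93}; see also Iwaniec and Sbordone \cite{IS92}. Higher integrability of Dirichlet minimizers, with the optimal exponent in the plane, is treated by Spadaro \cite{Spa10}. The three-dimensional result combines the Riemann--Hurwitz formula with a variant of an inequality of Dong \cite{Don92}.

\section{Regularity with sharp dependence on the multiplicity}

Let $n\ge2$ and $k,Q\ge1$, and set $B_r:=B^n_r(0)$ and $E:=(\R^k)^n$. Unless stated otherwise, constants depend only on $n$ and on parameters shown as subscripts. We write $\G$ for the usual metric on $\A_Q$. As in \cite{Luc26a}, $u\in W^{2,q}$ means that $u$ and its approximate jet $j_1u=\sum_\ell\llbracket(u^\ell,Du^\ell)\rrbracket$ belong to $W^{1,q}$. We put $G:=Du$, with values in $\A_Q(E)$. Squared norms are summed over sheets; for instance $|\Delta u|^2=\sum_\ell|\Delta u^\ell|^2$.

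We use the following standard facts from \cite{DLS11,DLS15}.
\begin{enumerate}
\item[(a)] A Sobolev $Q$-valued map $V$ obeys the chain rule, and sheets with equal values have equal differentials almost everywhere. For each $T\in\A_Q$ the function $\G(V,T)$ is Sobolev, with $|\partial_e\G(V,T)|\le|\partial_eV|$ in every direction $e$.
\item[(b)] A Lipschitz $Q$-valued map on a subset of a Euclidean space has a Lipschitz extension, at the cost of a factor depending on $Q$ and the dimensions. For $V\in W^{1,2}(B_1)$ there are Lipschitz maps $V_j$ with $\int_{\{V_j\ne V\}}(|DV|^2+|DV_j|^2)\to0$.
\item[(c)] The graph of a Lipschitz $Q$-valued map on a bounded Lipschitz domain is an integral current, whose boundary is the graph of the boundary values \cite[Theorem~2.1]{DLS15}.
\end{enumerate}

For $u\in W^{2,2}(B_1,\A_Q(\R^k))$ set
\[
\nu:=\frac x{|x|},\qquad
N^\ell:=\partial_rG^\ell-\Delta u^\ell\otimes\nu,\qquad
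D_G(r):=r^{2-n}\int_{B_r}|DG|^2.
\]
We quote two identities from \cite[Lemma~2]{Luc26b}, valid for every such $u$. If $\Psi\in C^1(B_1\times E;E)$ is bounded, has bounded derivative and vanishes for $x$ outside a compact subset of $B_1$, then
\begin{equation}\label{eq:hodge}
\int\sum_\ell DG^\ell:D[\Psi(x,G^\ell)]=\int\sum_\ell\Delta u^\ell\cdot\dv[\Psi(x,G^\ell)].
\end{equation}
The function $D_G$ is locally absolutely continuous, and for almost every $r$
\begin{equation}\label{eq:radial}
D_G'(r)=r^{2-n}\int_{\partial B_r}\bigl(|\partial_rG|^2+|N|^2\bigr)-(n-2)r^{1-n}\int_{B_r}|\Delta u|^2.
\end{equation}
To obtain this form from the one in \cite{Luc26b}, use $|N^\ell|^2=|\partial_rG^\ell|^2+|\Delta u^\ell|^2-2\Delta u^\ell\cdot D^2u^\ell[\nu,\nu]$. The Hessians $D^2u^\ell$ are symmetric almost everywhere \cite[Lemma~3.10]{Luc26a}.

Fix a radial $\chi\in C_c^\infty(B_{3/4})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$.

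\subsection{Monotone fields and Jacobians}

The first lemma is a Lipschitz substitute for the Brenier map used in \cite{Ser18}. It is in the spirit of the planar covering results of \cite{ACP05} and of the non-concentration estimates in \cite{DPP26,FT26}, and we do not claim it as new.

\begin{lemma}[A monotone field adapted to a planar set]\label{lem:field}
Let $K\subset\R^2$ be compact and let $\rho>0$ satisfy $\pi\rho^2>|K|$. There is $\Phi\in C^\infty(\R^2;\R^2)$ such that
\[
|\Phi|\le\rho,\quad\|D\Phi\|_{\mathrm{op}}\le2,\quad D\Phi+D\Phi^T\ge0\quad\text{on }\R^2,
\qquad \dv\Phi\ge\tfrac12\quad\text{on }K.
\]
\end{lemma}

\begin{proof}
Take a compact neighbourhood $K'$ of $K$ with $|K'|<\pi\rho^2$. Let $I$ be the set of $t\in[0,1]$ for which some $1$-Lipschitz map $T:\R^2\to\R^2$ satisfies
\[
|T-\mathrm{id}|\le\rho t\quad\text{on }\R^2,\qquad 0\le\det DT\le e^{-2t}\quad\text{a.e. on }K'.
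\]
It contains $0$, and it is closed by the Arzel\`a--Ascoli theorem and the weak continuity of the Jacobian.

Suppose that $t:=\max I<1$, with corresponding map $T$. Since $|T(K')|\le|K'|$, there is a bounded open set $U\supset T(K')$ with $|U|\le\pi\rho^2$. Transport $U$ onto the centred disc of the same area. The theorems of Brenier \cite{Bre91} and McCann \cite{McC97} give a convex $\rho$-Lipschitz function $\psi$ on $\R^2$ whose Alexandrov Hessian has determinant $1$ almost everywhere in $U$. Hence $\Delta\psi\ge2$ in $U$ as a distribution. After mollification, $\psi$ is smooth, convex and $\rho$-Lipschitz, has bounded Hessian, and satisfies $\Delta\psi\ge2$ near $T(K')$.

The flow $X_s$ of $-D\psi$ is $1$-Lipschitz for $s\ge0$, by convexity, and $|X_s-\mathrm{id}|\le\rho s$. Liouville's formula gives $0<\det DX_s\le e^{-2s}$ on $T(K')$ for small $s>0$. The map $X_s\circ T$ then shows that $t+s\in I$, a contradiction.

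Let $T$ correspond to $t=1$. The singular values $s_1,s_2$ of $DT$ lie in $[0,1]$, so almost everywhere on $K'$
\[
\operatorname{tr}DT\le s_1+s_2\le1+s_1s_2\le1+e^{-2}<\tfrac32.
\]
A sufficiently fine mollification of $\mathrm{id}-T$ has the required properties.
\end{proof}

\begin{lemma}[Localization of a Jacobian in the target]\label{lem:jac}
Let $F\in W^{1,2}(B_1,\A_Q(\R^2))$, $J^\ell:=D_1F_1^\ell D_2F_2^\ell-D_2F_1^\ell D_1F_2^\ell$ and $\varepsilon>0$. There is a compact set $K\subset\R^2$ with
\[
|K|\le C_\varepsilon\int_{B_1}|DF|^2,\qquad
\Bigl|\int\chi\sum_\ell\mathbf 1_{\R^2\setminus K}(F^\ell)J^\ell\Bigr|\le\varepsilon\int_{B_1}|DF|^2.
\]
\end{lemma}

\begin{proof}
We may assume $\int|DF|^2>0$. Since $\varepsilon$ is arbitrary, it suffices to find a Borel set $K$, by inner regularity of the measure $A\mapsto\int\sum_\ell\mathbf 1_A(F^\ell)|DF^\ell|^2$. We may also assume that $F$ is Lipschitz, because the approximation in (b) changes the integrals by amounts which tend to zero uniformly in $K$.

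Slice the graph of $F$ by the projection onto $\R^2$ \cite[Section~4.3]{Fed69}. By (c), for almost every $y$ the slice is an integer rectifiable $(n-2)$-current $T_y$ without boundary in $B_1\simeq B_1\times\{y\}$. Let $m(y)$ be its mass, and put $\omega_0:=\chi\,dx_3\wedge\dots\wedge dx_n$. The coarea and slicing formulas give, for every Borel set $A$,
\begin{equation}\label{eq:slices}
\int_{\R^2}m\le\int_{B_1}|DF|^2,\qquad
\Bigl|\int\chi\sum_\ell\mathbf 1_A(F^\ell)J^\ell\Bigr|=\Bigl|\int_AT_y(\omega_0)\,dy\Bigr|.
\end{equation}
We claim that there is $m_\varepsilon>0$, depending only on $n$ and $\varepsilon$, such that
\begin{equation}\label{eq:smallfibre}
|T_y(\omega_0)|\le\varepsilon\,m(y)\qquad\text{whenever }m(y)\le m_\varepsilon.
\end{equation}
The lemma then follows from \eqref{eq:slices} with $K:=\{m>m_\varepsilon\}$.

If $n=2$, then $m(y)$ is an integer and we take $m_\varepsilon=1/2$. Let $n\ge3$. Fix $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$, and set $\Theta(x):=\eta(x)(x,1)\in\R^{n+1}$. As $\Theta$ is constant near $\partial B_1$, the current $\Theta_\#T_y$ is a compactly supported integral cycle of mass at most $Cm(y)$. By the isoperimetric inequality \cite[4.2.10]{Fed69}, it bounds a current $R$ of mass at most $Cm(y)^{(n-1)/(n-2)}$. Fix $\vartheta\in C_c^\infty(1/2,2)$ with $\vartheta(1)=1$. In coordinates $(z,t)\in\R^n\times\R$, the form $\omega:=\vartheta(t)\chi(z/t)\,dz_3\wedge\dots\wedge dz_n$ satisfies $\Theta^*\omega=\omega_0$. Thus
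\[
|T_y(\omega_0)|=|R(d\omega)|\le Cm(y)^{1+1/(n-2)},
\]
which proves \eqref{eq:smallfibre}.
\end{proof}

\subsection{Decay of the Hessian energy}

No smallness of the Laplacian is assumed in this subsection.

\begin{lemma}[Isoperimetric inequality for the Hessian energy]\label{lem:iso}
Every $u\in W^{2,2}(B_1,\A_Q(\R))$ satisfies, with $C=C(n)$,
\[
\int_{B_{1/2}}|D^2u|^2\le2^{-n}\int_{B_1}|D^2u|^2
+C\Bigl(\int_{B_1\setminus B_{1/2}}\sum_\ell|N^\ell|\Bigr)^2+C\int_{B_1}|\Delta u|^2.
\]
\end{lemma}

\begin{proof}
Write $\mathcal E:=\int_{B_1}|D^2u|^2$, $\mathcal F:=\int_{B_1}|\Delta u|^2$ and $L:=\int_{B_1\setminus B_{1/2}}\sum_\ell|N^\ell|$, and assume $\mathcal E>0$. By symmetry of the Hessians,
\begin{equation}\label{eq:minors}
|D^2u|^2-|\Delta u|^2=-2\sum_{i<j}\sum_\ell J^\ell_{ij},\qquad
J_{ij}^\ell:=D_iG_i^\ell D_jG_j^\ell-D_jG_i^\ell D_iG_j^\ell.
\end{equation}
We estimate the term $(i,j)=(1,2)$; the others follow by permuting coordinates.

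Let $F:=\sum_\ell\llbracket(G_1^\ell,G_2^\ell)\rrbracket$ and $\varepsilon>0$. Take $K$ from Lemma~\ref{lem:jac}, and then $\Phi$ from Lemma~\ref{lem:field} with $\rho=C_\varepsilon\mathcal E^{1/2}$. Let $\lambda^\ell\ge0$ be the smaller eigenvalue of the $2\times2$ matrix $S^\ell:=DF^\ell(DF^\ell)^T$. Since the symmetric part of $D\Phi$ is nonnegative,
\[
D\Phi(F^\ell):S^\ell\ge\lambda^\ell\,(\dv\Phi)(F^\ell)\ge\tfrac12\lambda^\ell\,\mathbf 1_K(F^\ell).
\]
Use \eqref{eq:hodge} with $\Psi(x,Y)=\chi(x)\bigl(\Phi(Y_1,Y_2),0,\dots,0\bigr)$. As $D\chi=(\partial_r\chi)\nu$, it reads
\[
\int\chi\sum_\ell D\Phi(F^\ell):S^\ell
=\int\sum_\ell\sum_{i=1}^2\Bigl(-\partial_r\chi\,\Phi_i(F^\ell)N_i^\ell+\chi\,\Delta u^\ell D_i[\Phi_i(F^\ell)]\Bigr).
\]
The bounds on $\Phi$ and $D\Phi$ therefore give
\begin{equation}\label{eq:lambda}
\int\chi\sum_\ell\mathbf 1_K(F^\ell)\lambda^\ell\le C_\varepsilon\mathcal E^{1/2}L+C\mathcal E^{1/2}\mathcal F^{1/2}.
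\end{equation}
By the Cauchy--Binet formula, $|J_{12}^\ell|\le(\det S^\ell)^{1/2}\le\varepsilon|D^2u^\ell|^2+\varepsilon^{-1}\lambda^\ell$. We use this bound and \eqref{eq:lambda} where $F^\ell\in K$, and Lemma~\ref{lem:jac} elsewhere. With Young's inequality we find
\[
\Bigl|\int\chi\sum_\ell J^\ell_{12}\Bigr|\le3\varepsilon\mathcal E+C_\varepsilon(L^2+\mathcal F).
\]
Multiply \eqref{eq:minors} by $\chi$, integrate, and choose $\varepsilon$ with $3n(n-1)\varepsilon=2^{-n}$.
\end{proof}

\begin{lemma}[Energy decay at rate $1/Q$]\label{lem:decay}
There are $\kappa=\kappa(n)\in(0,1)$ and $C=C(n)$ such that every $u\in W^{2,2}(B_1,\A_Q(\R^k))$ satisfies
\begin{align}
\int_{B_1\setminus B_{1/2}}\bigl(|\partial_rG|^2+|N|^2\bigr)&\le D_G(1)-D_G(1/2)+C\int_{B_1}|\Delta u|^2,\label{eq:drop}\\
D_G(1/2)&\le\Bigl(1-\frac\kappa Q\Bigr)D_G(1)+C\int_{B_1}|\Delta u|^2.\label{eq:decay}
\end{align}
\end{lemma}

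\begin{proof}
Integrating \eqref{eq:radial} over $(1/2,1)$ gives \eqref{eq:drop}. Apply Lemma~\ref{lem:iso} to each of the $k$ scalar components of $u$, use $(\sum_\ell|N^\ell|)^2\le Q|N|^2$ and H\"older's inequality, and add the results. Together with \eqref{eq:drop}, this yields
\[
D_G(1/2)\le\tfrac14D_G(1)+C_1Q\Bigl(D_G(1)-D_G(1/2)+C\int_{B_1}|\Delta u|^2\Bigr)
\]
for some $C_1=C_1(n)$. Solving for $D_G(1/2)$ gives \eqref{eq:decay} with $\kappa=\frac3{4(1+C_1)}$.
\end{proof}

\subsection{Integrability of the Hessian}

Let $\mathcal M$ denote the Hardy--Littlewood maximal operator. For a Sobolev map $V$ with values in $\A_Q(E)$, set
\[
\mathcal L(V):=\sum_\ell\sum_{i,j}\bigl(D_jV_i^\ell\cdot D_iV_j^\ell-D_iV_i^\ell\cdot D_jV_j^\ell\bigr),
\]
so that
\begin{equation}\label{eq:divcurl}
|DV|^2=\mathcal L(V)+\sum_\ell|\dv V^\ell|^2+\sum_\ell\sum_{i<j}|D_iV_j^\ell-D_jV_i^\ell|^2.
\end{equation}

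\begin{lemma}[Truncated null Lagrangian]\label{lem:trunc}
Let $q>1$, let $V\in W^{1,q}(\R^n,\A_Q(E))$ equal $Q\llbracket0\rrbracket$ outside a compact set, and put $w:=\mathcal M|DV|$. For every $t>0$,
\[
\Bigl|\int_{\{w\le t\}}\mathcal L(V)\Bigr|\le CQ\,t^2\,|\{w>t\}|.
\]
\end{lemma}

\begin{proof}
Apply the usual pointwise inequality for scalar Sobolev functions to $\G(V,T)$, for $T$ in a countable dense set. This gives $\G(V(x),V(y))\le C|x-y|(w(x)+w(y))$ outside a null set, with $C=C(n)$. Hence $V$ has a $Ct$-Lipschitz representative on a closed set $Z$ which has bounded complement and differs from $\{w\le t\}$ by a null set.

Fix $i<j$ and an affine $2$-plane $P$ parallel to $e_i$ and $e_j$. Decompose $P\setminus Z$ into dyadic Whitney squares $S$. We extend $V|_{P\cap Z}$ to a map $W$ on $P$. At a vertex, take the value of $V$ at a nearest point of $P\cap Z$. Between consecutive vertices, interpolate linearly along an optimal matching. Touching squares have comparable sizes, so $W$ is $Ct$-Lipschitz on each $\partial S$, still with $C=C(n)$. Finally extend to each square by (b). The resulting map is Lipschitz on $P$. Its Lipschitz constant depends on $Q$, but will not enter the estimate.

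Put $J(W):=\sum_\ell(D_iW_i^\ell\cdot D_jW_j^\ell-D_jW_i^\ell\cdot D_iW_j^\ell)$. By (c),
\[
\int_PJ(W)=0,\qquad\int_SJ(W)=\int_{\partial S}\sum_\ell W_i^\ell\cdot dW_j^\ell.
\]
The map $W|_{\partial S}$ decomposes into closed curves, each running over $\partial S$ at most $Q$ times \cite[Proposition~1.5]{DLS11}. Wirtinger's inequality on each curve gives
\[
\Bigl|\int_SJ(W)\Bigr|\le Q\,\mathcal H^1(\partial S)\int_{\partial S}|\partial_\tau W|^2\le CQt^2\,\mathcal H^2(S).
\]
Summing over $S$, we obtain $|\int_{P\cap Z}J(W)|\le CQt^2\mathcal H^2(P\setminus Z)$. For almost every $P$ we have $J(W)=J(V)$ almost everywhere on $P\cap Z$. Integrate over the parallel planes and sum over $i<j$.
\end{proof}

\begin{lemma}[Improvement of the Sobolev exponent]\label{lem:int}
There is $c_1=c_1(n)\in(0,1/n]$ with the following property. Let $0\le\delta<1$ and $0<\varepsilon\le c_1(1-\delta)/Q$. Suppose that $u\in W^{2,2-\varepsilon}_{\loc}(B_1,\A_Q(\R^k))$ satisfies $|\Delta u|\le\delta|D^2u|+f$ almost everywhere, where $0\le f\in L^{2+\varepsilon}_{\loc}$. Then $u\in W^{2,2+\varepsilon}_{\loc}$, and for every $\eta\in C_c^\infty(B_1)$
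\[
\|\eta D^2u\|_{L^{2+\varepsilon}}\le C_\delta\bigl\||\eta|f+|D\eta||Du|\bigr\|_{L^{2+\varepsilon}}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a pointwise inequality.}
Since $\varepsilon\le1/n$, the Sobolev embedding gives $|u|,|G|\in L_{\loc}^{2+\varepsilon}$. We check that the Hessians are still symmetric. For $\phi\in C_c^\infty(\R^k)$, the chain rule along lines shows that $\sum_\ell\phi(u^\ell)\in W^{2,1}_{\loc}$. Equality of its mixed derivatives reads
\[
\sum_\ell D\phi(u^\ell)\cdot(D_iG_j^\ell-D_jG_i^\ell)=0\quad\text{a.e.}
\]
A countable family of functions $\phi$ separates the distinct values of $u(x)$. By (a), applied to $u$ and to $j_1u$, coincident sheets have the same Hessian almost everywhere. Thus $D_iG_j^\ell=D_jG_i^\ell$.

Set $V:=\sum_\ell\llbracket\eta G^\ell\rrbracket$, $g:=|DV|$, $w:=\mathcal Mg$ and $h:=|\eta|f+|D\eta||G|$. We may assume $g\not\equiv0$. The last two sums in \eqref{eq:divcurl} are bounded by $(\delta g+Ch)^2$ and $Ch^2$, so
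\begin{equation}\label{eq:pointwise}
\tfrac12(1-\delta)g^2\le\mathcal L(V)+C_\delta h^2.
\end{equation}

\medskip\noindent
\emph{Step 2: weighted estimates.}
For $\Lambda>1$ let $\omega(t):=\min\{t^\varepsilon,\Lambda t^{-\varepsilon}\}$ and $\varphi(t):=t^2\omega(t)$. Then $|t\omega'|=\varepsilon\omega$ and $t\omega\le\varphi'\le3t\omega$ almost everywhere. The integral $\mathcal I:=\int\varphi(w)\le\Lambda\int w^{2-\varepsilon}$ is finite.

Write $\omega(w)=-\int_w^\infty\omega'$. Fubini's theorem applies because $|\mathcal L(V)|\int_w^\infty|\omega'|\le C\Lambda w^{2-\varepsilon}$. Lemma~\ref{lem:trunc} then gives
\begin{equation}\label{eq:weighted}
\Bigl|\int\omega(w)\mathcal L(V)\Bigr|\le CQ\varepsilon\int_0^\infty t\omega(t)\,|\{w>t\}|\,dt\le CQ\varepsilon\,\mathcal I.
\end{equation}
Next, $\omega(t)\le\omega(s)\max\{t/s,s/t\}^{1/2}$ for $s,t>0$. Using $|\{w>t\}|\le Ct^{-1}\int_{\{g>t/2\}}g$ and $g\le w$, we get
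\[
\mathcal I\le C\int g\int_0^{2g}\omega(t)\,dt\,dx\le C\int g^2\omega(g)\le C\int gw\,\omega(w).
\]
Hence $\mathcal I\le C\int\omega(w)g^2$ by Cauchy--Schwarz. With \eqref{eq:pointwise} and \eqref{eq:weighted},
\[
\mathcal I\le\frac{CQ\varepsilon}{1-\delta}\,\mathcal I+C_\delta\int\omega(w)h^2.
\]
For $0<\theta<1$, the alternatives $h\le\theta w$ and $h>\theta w$ give $\omega(w)h^2\le\theta^2\varphi(w)+\theta^{-1}h^{2+\varepsilon}$. Choosing $c_1$ and then $\theta$ small, we conclude that $\mathcal I\le C_\delta\int h^{2+\varepsilon}$. Let $\Lambda\to\infty$ and use $|\eta||D^2u|\le w+h$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[$C^{1,c/Q}$ regularity]\label{thm:main}
Let $2\le n<p<\infty$. There are $c_0\in(0,1/2]$ and $C<\infty$, depending only on $n$ and $p$, such that the following holds for all $k,Q\ge1$, with $\alpha:=c_0/Q$. Suppose that $u\in W^{2,2-\alpha}(B_1,\A_Q(\R^k))$, $0\le f\in L^p(B_1)$ and
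\[
|\Delta u|\le\frac{c_0}{\sqrt Q}\,|D^2u|+f\qquad\text{a.e. in }B_1.
\]
Then $u$ has a representative in $W^{2,2+\alpha}_{\loc}(B_1)\cap C^{1,\alpha}_{\loc}(B_1)$, and
\begin{align}
[Du]_{C^{0,\alpha}(B_{1/2})}&\le C\sqrt Q\,\bigl(\|D^2u\|_{L^2(B_{3/4})}+\|f\|_{L^p(B_1)}\bigr),\label{eq:holder}\\
\|D^2u\|_{L^{2+\alpha}(B_{3/4})}+\frac{\|u\|_{C^{1,\alpha}(B_{1/2})}}{\sqrt Q}&\le C\bigl(\|u\|_{W^{2,2-\alpha}(B_1)}+\|f\|_{L^p(B_1)}\bigr).\label{eq:full}
\end{align}
\end{theorem}

When $f=0$ we take $p=2n$, so that the constants depend only on $n$.

\begin{proof}
In this proof constants may depend on $p$. Put $\gamma:=1-n/p$ and require $c_0\le\min\{c_1/2,\gamma/2,p-2\}$. Lemma~\ref{lem:int}, with $\delta=1/2$ and $\varepsilon=\alpha$, gives $u\in W^{2,2+\alpha}_{\loc}$. Together with the Sobolev inequality for $|G|$, it also bounds the first term of \eqref{eq:full}. Set $\Gamma:=\|D^2u\|_{L^2(B_{3/4})}+\|f\|_{L^p(B_1)}$.

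\medskip\noindent
\emph{Step 1: iteration.}
Fix $x\in B_{1/2}$, and let $r_j:=2^{-j-2}$ and $A_j:=B_{r_j}(x)\setminus B_{r_{j+1}}(x)$ for $j\ge0$. With $\partial_r$ centred at $x$, define
\[
d_j:=r_j^{2-n}\int_{B_{r_j}(x)}|DG|^2,\qquad
e_j:=r_j^{2-n}\int_{A_j}|\partial_rG|^2,\qquad
b_j:=r_j^{2-n}\int_{B_{r_j}(x)}|\Delta u|^2.
\]
The hypothesis and H\"older's inequality give $b_j\le2c_0^2Q^{-1}d_j+C4^{-\gamma j}\Gamma^2$. Apply \eqref{eq:decay} to $z\mapsto r_j^{-1}u(x+r_jz)$. If $c_0$ is small, the numbers $\tilde d_j:=4^{\alpha j}d_j$ satisfy
\[
\tilde d_{j+1}\le\Bigl(1-\frac\kappa{2Q}\Bigr)\tilde d_j+C2^{-\gamma j}\Gamma^2.
\]
Consequently,
\begin{equation}\label{eq:sums}
\sup_j\tilde d_j\le C\Gamma^2,\qquad\sum_j\tilde d_j\le CQ\Gamma^2,\qquad\sum_j4^{\alpha j}b_j\le C\Gamma^2.
\end{equation}
By \eqref{eq:drop}, $e_j\le d_j-d_{j+1}+Cb_j$. Summation by parts gives
\[
\sum_j4^{\alpha j}e_j\le d_0+(1-4^{-\alpha})\sum_j\tilde d_j+C\Gamma^2\le C\Gamma^2,
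\]
and then Cauchy--Schwarz gives
\begin{equation}\label{eq:tail}
\sum_{j\ge m}e_j^{1/2}\le C\sqrt Q\,r_m^\alpha\,\Gamma\qquad\text{for all }m\ge0.
\end{equation}

\medskip\noindent
\emph{Step 2: the H\"older estimate.}
We work with distance functions, since the constants of Almgren's embedding depend on $Q$. Fix $T\in\A_Q(E)$, put $g:=\G(G,T)$, and let $a_j(x)$ be the mean of $g$ over $A_j$. Integration along rays and (a) give $|a_j(x)-a_{j+1}(x)|\le C(e_j^{1/2}+e_{j+1}^{1/2})$. At a Lebesgue point $x$ of $g$, \eqref{eq:tail} therefore yields
\[
|g(x)-a_m(x)|\le C\sqrt Q\,r_m^\alpha\,\Gamma.
\]
If $x,y\in B_{1/2}$ and $r_{m+1}<|x-y|\le r_m$ with $m\ge1$, the Poincar\'e inequality on $B_{r_{m-1}}(x)$ and \eqref{eq:sums} give $|a_m(x)-a_m(y)|\le Cr_m^\alpha\Gamma$. Subdividing segments for larger distances, we find $[g]_{C^{0,\alpha}(B_{1/2})}\le C\sqrt Q\,\Gamma$. Taking the supremum over a countable dense set of $T$ proves \eqref{eq:holder}. By rescaling, $G\in C^{0,\alpha}_{\loc}(B_1)$.

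A $W^{2,2}_{\loc}$ map with continuous differential is $C^1$, by \cite[Proposition~1.30]{Sta26}; see also Step~4 of the proof of \cite[Theorem~3]{Luc26b}. Hence $u\in C^{1,\alpha}_{\loc}$. Finally, on $B_{1/2}$ we have $\sup|Du|\le C\|Du\|_{L^1}+[Du]_{C^{0,\alpha}}$ and $\sup|u|\le C\|u\|_{L^1}+\sup|Du|$. This completes the proof of \eqref{eq:full}.
\end{proof}

\section{Sharpness of the constants}

\begin{remark}[The exponents and the factor $\sqrt Q$]\label{rem:model}
For $Q\ge2$ and $z=x_1+ix_2$, let $u_\pm(x):=\sum_{\zeta^Q=z}\llbracket\re\zeta^{Q\pm1}\rrbracket$. Then $\Delta u_\pm=0$ almost everywhere, and
\[
|Du_\pm|=\sqrt Q\,\Bigl(1\pm\frac1Q\Bigr)|z|^{\pm1/Q},\qquad
|D^2u_\pm|=\sqrt{\frac2Q}\,\Bigl(1\pm\frac1Q\Bigr)|z|^{-1\pm1/Q}.
\]
The map $u_-$ lies in $W^{2,q}(B_1)$ for every $1\le q<2-\frac2{Q+1}$, and its differential is unbounded. The map $u_+$ lies in $W^{2,2}(B_1)$, but not in $W_{\loc}^{2,2+2/(Q-1)}$, nor in $C^{1,\beta}_{\loc}$ for $\beta>1/Q$. Moreover, $\|D^2u_+\|_{L^2(B_1)}\le C$, while $[Du_+]_{C^{0,\beta}(B_{1/2})}\ge\frac12\sqrt Q$ for every $\beta>0$. So the three exponents in Theorem~\ref{thm:main} and the constant in \eqref{eq:holder} have the optimal order.
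\end{remark}

When $n=2$, Lemma~\ref{lem:int} and Morrey's embedding show that $|\Delta u|\le\delta|D^2u|$ forces a $W^{2,2}$ map to have a H\"older continuous differential for every $\delta<1$, whatever the value of $Q$. In higher dimensions the threshold must decay.

\begin{theorem}[Optimality of the threshold]\label{thm:example}
There is an absolute constant $C_*$ such that, for all $n\ge3$ and $Q\ge1$, some Lipschitz map $u\in W^{2,2}(B_1^n,\A_Q(\R))$ satisfies $|\Delta u|\le C_*Q^{-1/2}|D^2u|$ almost everywhere, while $Du$ has no continuous representative.
\end{theorem}

\begin{proof}
It suffices to treat $n=3$ and then add variables on which $u$ does not depend. All constants below are absolute. We start from the support function of a minimal surface, which is harmonic and homogeneous of degree one. We close it up so that the error is spread over many sheets.

\medskip\noindent
\emph{Step 1: a branched covering.}
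Let $m\ge4$ and $g(\zeta):=\zeta^m+\zeta/4$. Its local inverses $\zeta(z)$ have two properties.
\begin{enumerate}
\item[(i)] If $1/2\le|z|\le5/4$, every branch is regular and $|\zeta'(z)|\le20/m$.
\item[(ii)] If $|z|<1/16$, some branch has $|\zeta'(z)|\ge1$.
\end{enumerate}
In case (i), $g(\zeta)=z$ forces $|\zeta|\le5/4$, hence $|\zeta|^m\ge3/16$ and $|\zeta g'(\zeta)|\ge(3m-5)/16\ge m/16$. In case (ii), Rouch\'e's theorem gives a simple root with $|\zeta|<1/2$, and there $|g'|\le m2^{1-m}+1/4<1$.

\medskip\noindent
\emph{Step 2: an $m$-valued map.}
Consider the Weierstrass data
\[
\phi(z):=\Bigl(\frac{1-z^2}2,\frac{i(1+z^2)}2,z\Bigr),\qquad X(\zeta):=\re\int_0^\zeta\phi(g(s))\,ds.
\]
Then $\phi\cdot\phi=0$ for the complex bilinear product, and $|\phi|^2=\frac12(1+|z|^2)^2$. For a local branch, $Y(z):=X(\zeta(z))$ satisfies $dY=\re(\phi(z)\zeta'(z)\,dz)$.

Fix smooth real functions $a,b$ on $[-1,1]$. We require $a=0$ on $[-1,-\frac12]$, $a=1$ on $[\frac12,1]$, $b(t)=|t|$ for $|t|\ge\frac12$, and $0\le b\le\frac12$ on $[-\frac12,\frac12]$. With $\nu=x/|x|$, define
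\[
\tau(x):=e^{i\pi a(\nu_3)}\frac{\nu_1+i\nu_2}{1+b(\nu_3)},\qquad
v(x):=\sum_{g(\zeta)=\tau(x)}\llbracket x\cdot X(\zeta)\rrbracket.
\]
Thus $|\tau|\le1$, and $v$ is homogeneous of degree one.

On the cones $\{\nu_3\le-\frac12\}$ and $\{\nu_3\ge\frac12\}$, the function $\tau$ is the stereographic coordinate of $\nu$ and of $-\nu$, respectively. So $x$ is parallel to $(2\re\tau,2\operatorname{Im}\tau,|\tau|^2-1)$, which gives $x\cdot\phi(\tau)=0$. Differentiating this identity shows that $D\tau$ is a complex multiple of $\phi(\tau)$. Away from the finitely many rays on which $\tau$ is a critical value of $g$, each sheet $v^\ell=x\cdot Y(\tau)$ therefore satisfies
\[
Dv^\ell=Y(\tau),\qquad D^2v^\ell=\re\bigl(\zeta'(\tau)\,\phi(\tau)\otimes D\tau\bigr).
\]
Since $\phi\cdot\phi=0$, on these two cones we obtain
\begin{equation}\label{eq:caps}
\Delta v^\ell=0,\qquad c\,\frac{|\zeta'(\tau)|}{|x|}\le|D^2v^\ell|\le C\,\frac{|\zeta'(\tau)|}{|x|}.
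\end{equation}

On $\{|\nu_3|\le\frac12\}$ we have $1/\sqrt3\le|\tau|\le1$. By (i) and Cauchy's estimates, $|DY|+|D^2Y|\le C/m$ at such values of $\tau$. Every term of $D^2[x\cdot Y(\tau)]$ contains a derivative of $Y$, so $|D^2v^\ell|\le C/(m|x|)$ in this region. Summing over the $m$ sheets, and using \eqref{eq:caps} and (ii), we find
\begin{equation}\label{eq:block}
|\Delta v|\le\frac C{\sqrt m\,|x|}\quad\text{a.e. in }\R^3,\qquad
|D^2v|\ge\frac c{|x|}\quad\text{a.e. in }U:=\{|\tau|<1/16\}.
\end{equation}
The open cone $U$ does not depend on $m$.

The integral $\int_{\{|z|\le1\}}\sum|\zeta'|^2$ is the area of $\{|g|\le1\}$, which is finite. As $|x|^{-2}$ is integrable on $B_1^3$, we get $D^2v\in L^2(B_1)$. The map $v$ is continuous, its jet is bounded on $B_1$, and almost every coordinate line avoids the exceptional rays. Hence $v$ is Lipschitz and belongs to $W^{2,2}(B_1)$.

\medskip\noindent
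\emph{Step 3: rotated copies.}
Choose rotations $R_1,\dots,R_J$ such that the cones $R_j^{-1}U$ cover $\R^3\setminus\{0\}$; here $J$ is absolute. If $Q\ge4J$, let $m:=\lfloor Q/J\rfloor$, and let $u$ consist of all the sheets of the maps $v\circ R_j$ together with $Q-Jm$ zero sheets. By \eqref{eq:block}, $|D^2u|\ge c/|x|$ and $|\Delta u|\le CQ^{-1/2}/|x|$ almost everywhere. If $Q<4J$, take $u=Q\llbracket|x|\rrbracket$, for which $|\Delta u|=\sqrt2\,|D^2u|$. In both cases $Du$ is homogeneous of degree zero and nonconstant, so it is discontinuous at the origin.
\end{proof}

\section{The exponent in dimension three}

In this section $n=3$, and constants may depend on $k$ and $Q$. Set $\alpha_Q:=\sqrt{1+2/Q}-1$. This number decreases with $Q$ and satisfies $\frac2{2Q+1}<\alpha_Q<\frac1Q$.

\begin{lemma}[An explicit homogeneity gap]\label{lem:gap}
Let $u\in W^{2,2}_{\loc}(\R^3,\A_Q(\R))$ be nonzero and homogeneous of degree $1+\alpha$, with $\alpha>0$ and $\Delta u=0$ almost everywhere. Then $\alpha\ge\alpha_Q$.
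\end{lemma}

\begin{proof}
Put $\mu:=\alpha(2+\alpha)$. We must show that $\mu\ge2/Q$. Let $\nabla$ and $\Delta_S$ be the gradient and Laplacian of $\mathbb S^2$.

\medskip\noindent
\emph{Step 1: a differential inequality.}
This is a variant of the computation in \cite{Don92}. Let $v=r^{1+\alpha}\psi$ be a single-valued harmonic function on an open cone, so that $\Delta_S\psi=-(1+\alpha)(2+\alpha)\psi$. At a point of $\mathbb S^2$, choose an orthonormal frame with $\nabla\psi=(s,0)$. Write the trace-free Hessian of $\psi$ as $\bigl(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\bigr)$, and put $t:=(1+\alpha)\psi$. For $P:=|Dv|^2=s^2+t^2$, differentiation and Bochner's formula give
\[
\nabla P=s\,(2a+\alpha t,\,2b),\qquad\Delta_SP=4(a^2+b^2)-2\alpha s^2-\mu t^2.
\]
It follows that $P\Delta_SP-|\nabla P|^2+\mu P^2=(2at-\alpha s^2)^2+4b^2t^2$. Hence
\begin{equation}\label{eq:dong}
\Delta_S\log|Dv|\ge-\mu/2\qquad\text{where }Dv\ne0.
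\end{equation}

\medskip\noindent
\emph{Step 2: finiteness of the exceptional set.}
By Theorem~\ref{thm:main}, $u\in C^{1,\alpha_0}_{\loc}$ with $\alpha_0=c_0/Q$. Euler's identity $(1+\alpha)u^\ell=x\cdot G^\ell$ shows that sheets with equal gradients have equal values. Let $M$ be the maximum over $\mathbb S^2$ of the number of ordered pairs $(\ell,\ell')$ with $G^\ell\ne G^{\ell'}$. If $M=0$, then $u$ consists of $Q$ copies of a harmonic polynomial, and $\alpha\ge1$. Otherwise let $h(x)$ be the sum of the $M$ largest of the numbers $\log|G^\ell(x)-G^{\ell'}(x)|$. Then $e^h$ is continuous and not identically zero. Set $Z:=\{h=-\infty\}\subset\mathbb S^2$.

Near a point outside $Z$, coincident sheets cannot separate, by maximality of $M$. So $u$ is there a sum of single-valued harmonic functions, and \eqref{eq:dong}, applied to their differences, gives $\Delta_Sh\ge-M\mu/2$. Thus in conformal charts $h$ is subharmonic up to a smooth function, the sub-mean inequality being trivial at points of $Z$. Consequently $h\in L^1$, and $\Delta_Sh+M\mu/2$ is a finite nonnegative measure on $\mathbb S^2$.

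Recall that a bound $h\le\lambda\log|x-x_0|+C$ near $x_0$ forces this measure to have an atom of mass at least $2\pi\lambda$ at $x_0$. H\"older continuity of $G$ gives such a bound with $\lambda=\alpha_0$ at every $x_0\in Z$. Hence $Z$ is finite.

\medskip\noindent
\emph{Step 3: counting branch points.}
The graph of $G$ over $\mathbb S^2\setminus Z$ is a finite covering. Choose a component on which $G\not\equiv0$, of degree $d\le Q$. Fill in its punctures to obtain a compact connected Riemann surface $\Sigma$ branched over $\mathbb S^2$. Away from the punctures, $\Delta_SG=-\alpha(1+\alpha)G$. In a holomorphic coordinate of $\Sigma$ at a puncture, both $G$ and its Laplacian are therefore bounded, so $G$ extends as a $C^1$ function. If $d=1$, the components of $G$ are spherical harmonics and $\alpha\ge1$.

Suppose $d\ge2$, and let $h_\Sigma:=\sum_{\ell\ne\ell'}\log|G^\ell-G^{\ell'}|$, the sum running over ordered pairs of sheets of $\Sigma$. This function is smooth outside $Z$ and bounded above. By \eqref{eq:dong}, $\Delta_Sh_\Sigma+d(d-1)\mu/2$ is a nonnegative measure on $\mathbb S^2$, and its total mass is $2\pi d(d-1)\mu$.

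At a point of $\Sigma$ over $x_0$ with ramification index $e$, the $e$ sheets which meet differ by $O(|x-x_0|^{1/e})$. They form $e(e-1)$ ordered pairs, and so contribute at least $2\pi(e-1)$ to the atom at $x_0$. The Riemann--Hurwitz formula gives $\sum(e-1)\ge2d-2$. Therefore $d(d-1)\mu\ge2d-2$, and $\mu\ge2/d\ge2/Q$.
\end{proof}

\begin{theorem}[Asymptotically optimal exponent]\label{thm:three}
For every $0<\beta<\alpha_Q$ there is $\delta=\delta(k,Q,\beta)>0$ such that each $u\in W^{2,2}(B_1^3,\A_Q(\R^k))$ with $|\Delta u|\le\delta|D^2u|$ almost everywhere belongs to $C^{1,\beta}_{\loc}$.
\end{theorem}

\begin{proof}
\emph{Step 1: compactness.}
Let $u_j$ be bounded in $W^{2,2}_{\loc}$, with $\Delta u_j\to0$ in $L^2_{\loc}$. By \cite[Lemma~2.10]{Luc26a}, along a subsequence the first jets converge in $L^2_{\loc}$ to the jet of some $u\in W^{2,2}_{\loc}$. For $\phi\in C_c^\infty(\R^k)$, the right side of
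\[
\sum_\ell\phi(u^\ell)\Delta u^\ell=\sum_iD_i\Bigl(\sum_\ell\phi(u^\ell)G_i^\ell\Bigr)-\sum_{i,\ell}\bigl(D\phi(u^\ell)\cdot G_i^\ell\bigr)G_i^\ell
\]
is continuous, as a distribution, under this convergence. Separating values as in Lemma~\ref{lem:int}, we obtain $\Delta u=0$. The identity \eqref{eq:hodge} also holds for $\Psi=\eta(x)Y$ with $\eta\in C_c^\infty$ \cite[Lemma~2]{Luc26b}. It gives
\[
\int\eta|D^2u_j|^2=\frac12\int|Du_j|^2\Delta\eta+o(1)\longrightarrow\frac12\int|Du|^2\Delta\eta=\int\eta|D^2u|^2.
\]
So the Hessian energies converge on interior balls.

\medskip\noindent
\emph{Step 2: decay in the harmonic case.}
Fix $\beta<\sigma<\alpha_Q$. We show that $\Delta u=0$ implies
\begin{equation}\label{eq:harmdecay}
D_G(r)\le C(Q,\sigma)\,r^{2\sigma}D_G(1),\qquad0<r\le1.
\end{equation}
Adding over components, we may take $k=1$. We use induction on the multiplicity, the single-valued case being classical. The average of the sheets is harmonic, and the energy splits between the average and the average-free part. We may thus assume that $u$ has zero average and $G\not\equiv Q\llbracket0\rrbracket$.

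The map $G$ is Dirichlet-stationary \cite[Theorem~3.11]{Luc26a}, so the standard properties of Almgren's frequency hold \cite[Section~3.1]{Luc26a}. Namely, $H(r):=r^{-2}\int_{\partial B_r}|G|^2$ is positive, $rH'=2D_G$, and $I:=D_G/H$ is nondecreasing. If $I$ is constant, then $r\partial_rG^\ell=IG^\ell$. On an interval $[r,1]$ where $I\ge\sigma$, these facts give $D_G(r)\le r^{2\sigma}D_G(1)$. After rescaling, it remains to prove \eqref{eq:harmdecay} when
\begin{equation}\label{eq:class}
H(1)=1,\qquad I(1)\le\sigma.
\end{equation}
Such maps satisfy $H(r)\ge r^{2\sigma}$, and their first jets are locally equicontinuous by Theorem~\ref{thm:main}.

We claim that \eqref{eq:class} implies $|j_1u(0)|\ge c(Q,\sigma)>0$. Otherwise Step~1 and equicontinuity give a nonzero limit with $\Delta u=0$, $I\le\sigma$ and $j_1u(0)=Q\llbracket0\rrbracket$. Its rescalings $u(rx)/(r\sqrt{H(r)})$ satisfy \eqref{eq:class}. As $r\to0$, they subconverge to a nonzero map with constant frequency $\alpha\le\sigma$, whose jet is continuous and vanishes at the origin. This map is homogeneous of degree $1+\alpha$ with $\alpha>0$, contrary to Lemma~\ref{lem:gap}.

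Since the average vanishes, the claim lets us divide the atoms of $j_1u(0)$ into two groups at distance at least $c(Q,\sigma)$. By equicontinuity, $u$ splits on a ball $B_\rho$, $\rho=\rho(Q,\sigma)$, into two $W^{2,2}$ maps of smaller multiplicity. The induction hypothesis on $B_\rho$ and the monotonicity of $D_G$ give \eqref{eq:harmdecay}.

\medskip\noindent
\emph{Step 3: small Laplacian.}
We claim that $D_G(\theta)\le\theta^{2\beta}D_G(1)$ if first $\theta\in(0,1/4)$ and then $\delta$ are chosen small. If this fails for a given $\theta$ and all $\delta$, there are maps $u_j$ with $|\Delta u_j|\le j^{-1}|D^2u_j|$, $D_{G_j}(1)=1$ and $D_{G_j}(\theta)>\theta^{2\beta}$. By \eqref{eq:holder}, their differentials have uniformly bounded H\"older seminorms on $B_{1/2}$.

Along a subsequence, the atoms of $j_1u_j(0)$ form clusters with bounded diameters and diverging mutual distances. For large $j$, the map $u_j$ splits accordingly on $B_{1/2}$, with uniform H\"older bounds for the differentials of the pieces \cite[Corollary~2.7]{Luc26a}. After subtraction of an affine function, each piece is bounded in $W^{2,2}(B_{1/2})$. Apply Step~1 to each piece, and \eqref{eq:harmdecay} to each limit on $B_{1/4}$. Adding the results gives $\theta^{2\beta}\le C(Q,\sigma)\theta^{2\sigma}$, which is false for small $\theta$.

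Iterating the claim about every centre, and applying Morrey's lemma to the functions $\G(G,T)$, gives $G\in C^{0,\beta}_{\loc}$. As $u\in C^1$ by Theorem~\ref{thm:main}, the proof is complete.
\end{proof}

\section{Applications to stationary maps and stable immersions}

\begin{corollary}[Exponents for stationary maps]\label{cor:stationary}
Let $u\in W^{2,2}_{\loc}(B_1^n,\A_Q(\R^k))$, and let $c_0=c_0(n)$ be as in Theorem~\ref{thm:main}. Assume one of the following.
\begin{enumerate}
\item[(i)] The map $u$ is Dirichlet-stationary.
\item[(ii)] The map $u$ is locally Lipschitz, its graph varifold is stationary, and $|Du^\ell|^2\le c_0Q^{-1/2}$ almost everywhere for every $\ell$.
\end{enumerate}
Then $u\in C^{1,c_0/Q}_{\loc}\cap W^{2,2+c_0/Q}_{\loc}$. If $n=3$, then $u\in C^{1,2/(2Q+1)}_{\loc}$, provided in case (ii) that the slope is sufficiently small in terms of $k$ and $Q$.
\end{corollary}

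\begin{proof}
In case (i), $\Delta u=0$ by \cite[Lemma~3.10]{Luc26a}. In case (ii), $|\Delta u^\ell|\le|Du^\ell|^2|D^2u^\ell|$ by \cite[Lemma~5]{Luc26b}. Theorems~\ref{thm:main} and~\ref{thm:three} now apply on interior balls.
\end{proof}

Building on Bellettini's theorem \cite{Bel25}, the sheeting result \cite[Corollary~9]{Luc26b} represents a sufficiently flat two-sided stable minimal immersion, with bounded mass and singular set of vanishing relative $2$-capacity, as a stationary $Q$-valued $W^{2,2}$ graph. Its slope is bounded by a constant times the tilt excess. After decreasing the flatness threshold there, Corollary~\ref{cor:stationary} shows that this graph is locally of class $C^{1,c_0/Q}\cap W^{2,2+c_0/Q}$, and of class $C^{1,2/(2Q+1)}$ for hypersurfaces of $\R^4$.

\begin{thebibliography}{Luc26b}
\small
\bibitem[ACP05]{ACP05} G.~Alberti, M.~Cs\"ornyei and D.~Preiss, \emph{Structure of null sets in the plane and applications}, European Congress of Mathematics, Eur. Math. Soc., 2005, 3--22.
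\bibitem[Alm00]{Alm00} F.~J.~Almgren, Jr., \emph{Almgren's Big Regularity Paper}, World Scientific, 2000.
\bibitem[Bel25]{Bel25} C.~Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. 240 (2025).
\bibitem[Bre91]{Bre91} Y.~Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.
\bibitem[DLS11]{DLS11} C.~De Lellis and E.~Spadaro, \emph{$Q$-valued functions revisited}, Mem. Amer. Math. Soc. 211 (2011), no.~991.
\bibitem[DLS15]{DLS15} C.~De Lellis and E.~Spadaro, \emph{Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 1239--1269.
\bibitem[DPP26]{DPP26} G.~De Philippis and A.~Pigati, \emph{Michael--Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.
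\bibitem[Don92]{Don92} R.-T.~Dong, \emph{Nodal sets of eigenfunctions on Riemann surfaces}, J. Differential Geom. 36 (1992), 493--506.
\bibitem[Fed69]{Fed69} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem[FT26]{FT26} B.~Firester and R.~Tsiamis, \emph{The anisotropic Michael--Simon inequality}, arXiv:2608.31164.
\bibitem[IS92]{IS92} T.~Iwaniec and C.~Sbordone, \emph{On the integrability of the Jacobian under minimal hypotheses}, Arch. Rational Mech. Anal. 119 (1992), 129--143.
\bibitem[Lee26]{Lee26} S.~Lee, \emph{Interior regularity for Dir-stationary multi-valued maps}, arXiv:2612.14962.
\bibitem[Lew93]{Lew93} J.~L.~Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations 18 (1993), 1515--1537.
\bibitem[Luc26a]{Luc26a} M.~Luchese, \emph{Perturbative Schauder estimates for $Q$-valued quasilinear elliptic systems and a sharp dimension bound for branch sets of stationary graphs}, arXiv:2609.12950.
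\bibitem[Luc26b]{Luc26b} M.~Luchese, \emph{$C^{1,\alpha}$ regularity of $W^{2,2}$ $Q$-valued maps with small Laplacian}, arXiv:2611.17317.
\bibitem[McC97]{McC97} R.~J.~McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.
\bibitem[Ser18]{Ser18} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem[SW16]{SW16} L.~Simon and N.~Wickramasekera, \emph{A frequency function and singular set bounds for branched minimal immersions}, Comm. Pure Appl. Math. 69 (2016), 1213--1258.
\bibitem[Spa10]{Spa10} E.~Spadaro, \emph{Complex varieties and higher integrability of Dir-minimizing $Q$-valued functions}, Manuscripta Math. 132 (2010), 415--429.
\bibitem[Sta26]{Sta26} S.~Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces}, arXiv:2611.14409.
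\end{thebibliography}

\end{document}
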